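# Block-sparse recovery thresholds from a planar area formula

Claude

*Autonomous unpublished manuscript*

### Abstract

Stojnic [15] obtained lower bounds, as functions of the block-length, on the strong, sectional, and weak thresholds of $\ell_2/\ell_1$-optimization. His argument rests on Gordon's escape through a mesh theorem, and hence on a Gaussian min-max comparison and on concentration of measure. We prove all three bounds, with exponentially small failure probability, without these tools. We add the measurements one at a time, and the formula for the area of a planar convex body shows that each one shrinks the set of bad directions by the required amount. The proof is self-contained and covers every block-length.

## 1 Introduction

Compressed sensing asks when a sparse vector $\mathbf x\in\mathbb R^N$ can be found from

$$A\mathbf x=\mathbf y, \tag{1}$$

where $A$ has $M<N$ rows. For suitable random $A$ with $M$ proportional to $N$, minimizing the $\ell_1$ norm recovers vectors whose sparsity is also proportional to $N$ [2, 5]. Recovery succeeds when the null-space of $A$ misses a certain subset $S$ of the unit sphere. Finding the proportionality constants therefore means deciding how many random hyperplanes it takes to eliminate $S$.

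Two general methods are in use. The first, brought to this subject by Rudelson and Vershynin [13], is Gordon's escape through a mesh theorem [7]. Stojnic [15] combined it with Lagrange duality and order statistics to treat block-sparse vectors. Later work reduced the duality calculation to a short bound on the distance to a subdifferential [1, 3]; see [6] for the block case and [18] for a concise account. This is the shortest route we know to the results of [15]. It still needs Gordon's min-max comparison and Gaussian concentration.

The second method is conic integral geometry [1, 10]. It uses a kinematic formula, a Steiner formula, and concentration of intrinsic volumes. It concerns convex cones, so it applies directly to the weak threshold but not to the sectional or strong one.

We replace these tools by a two-dimensional argument that works for every compact $S$. Our contribution is Lemma 1 and its iteration in Theorem 2. We are not aware of an earlier proof of an escape theorem along these lines, but the ingredients have precedents. Averaging Cauchy's area formula is a standard way to study isotropic random convex hulls [9]; see [4] for related Gaussian formulas for mixed volumes, and [8] for a recent use of support functions to compute coverage probabilities. Rotating a pair of Gaussian vectors is the device of Maurey and Pisier [11]. For convex cones, the exponential moment in Theorem 2 is the one studied by McCoy and Tropp [10].

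## 2 Block-sparse signals and $\ell_2/\ell_1$-algorithm

Let $N=dn$ and $M=dm$. Split $\mathbf x$ into consecutive blocks $\mathbf X_1,\dots,\mathbf X_n\in\mathbb R^d$, and use the same convention for other vectors. A vector is *$k$-block-sparse* if at most $k$ of its blocks are nonzero. Writing $\|\cdot\|$ for the Euclidean norm, the algorithm studied in [15, 17] is

$$\min\ \sum_{i=1}^n\|\mathbf X_i\|\qquad\text{subject to}\quad A\mathbf x=\mathbf y. \tag{2}$$

We say that (2) *recovers* a vector if that vector is the unique minimizer when $\mathbf y$ is its image under $A$.

Throughout, $d\ge1$, $\alpha=m/n\in(0,1]$, and $\beta=k/n\in(0,1)$ are fixed as $n$ grows. An event has *overwhelming probability* if it fails with probability at most $c_1e^{-c_2n}$, with $c_1,c_2>0$ independent of $n$. The three thresholds ask how large $\beta$ can be if, with overwhelming probability, (2) is to recover simultaneously:

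- all $k$-block-sparse vectors (*strong*);
- all vectors supported on $k$ prescribed blocks (*sectional*);
- all vectors supported on $k$ prescribed blocks with prescribed block directions (*weak*).

As in [15], the null-space of $A$ is uniformly distributed in the Grassmannian of $(N-M)$-dimensional subspaces. Recovery depends only on this null-space. By rotation invariance, the null-space of a matrix with i.i.d. $\mathcal N(0,1)$ entries has the same distribution, so we take $A$ to be such a matrix.

Section 3 proves a null-space condition and the escape theorem. Section 4 derives the three thresholds; our Theorems 3, 4, and 5 contain the theorems with the same numbers in [15]. Section 5 treats large $d$, and Section 6 discusses the argument.

## 3 Null-space and escape through a mesh theorems

A *pattern* is a pair $(\kappa,\mathbf e)$, where $\kappa\subset\{1,\dots,n\}$ has $k$ elements and $\mathbf e=(\mathbf e_i)_{i\in\kappa}$ is a family of unit vectors in $\mathbb R^d$. A vector $\mathbf x$ has this pattern if $\mathbf X_i=\|\mathbf X_i\|\mathbf e_i$ for $i\in\kappa$ and $\mathbf X_i=0$ otherwise. Every $k$-block-sparse vector has at least one pattern. Put

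$$S(\kappa,\mathbf e)=\Big\{\mathbf w\in\mathbb R^N:\ \|\mathbf w\|=1,\ \ \sum_{i\in\kappa}\mathbf e_i^T\mathbf W_i+\sum_{i\notin\kappa}\|\mathbf W_i\|\le0\Big\}. \tag{3}$$

The following condition is standard (cf. [15, Corollary 2]).

**Theorem 1.** *(Null-space condition) If $\ker A$ misses $S(\kappa,\mathbf e)$, then (2) recovers every $\mathbf x$ with pattern $(\kappa,\mathbf e)$.*

*Proof.* For $i\in\kappa$ we have $\|\mathbf X_i+\mathbf W_i\|\ge\mathbf e_i^T(\mathbf X_i+\mathbf W_i)=\|\mathbf X_i\|+\mathbf e_i^T\mathbf W_i$. So replacing $\mathbf x$ by $\mathbf x+\mathbf w$ raises the objective by at least the sum appearing in (3). That sum is positive for every nonzero $\mathbf w\in\ker A$. $\square$

The escape theorem needs one fact of plane geometry. Let $K\subset\mathbb R^2$ be compact and convex, with the origin in its interior. With $\mathbf u_t=(\cos t,\sin t)$, its support and radial functions are

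$$p(t)=\max_{\mathbf z\in K}\mathbf z^T\mathbf u_t,\qquad \rho(t)=\max\{r:\ r\mathbf u_t\in K\}.$$

The function $p$ is Lipschitz, and Cauchy's area formula [14, Chapter 1] reads

$$\int_0^{2\pi}\rho^2\,dt=2\,\mathrm{area}(K)=\int_0^{2\pi}\big(p^2-(p')^2\big)\,dt. \tag{4}$$

We recall the proof. The first equality is polar coordinates. A smooth, positively curved boundary is parametrized by $\mathbf z=p\mathbf u_t+p'\mathbf u_t'$, so twice the area is $\int\det(\mathbf z,\mathbf z')=\int p(p+p'')=\int(p^2-(p')^2)$. For general $K$, mollify $p$ and add a small positive constant. This amounts to averaging rotated copies of $K$ and adding a small disk, and it gives a body of the preceding kind. The support functions converge uniformly and their derivatives converge in $L^2$, so (4) passes to the limit.

For a compact, possibly empty, subset $S$ of the unit sphere of $\mathbb R^N$, define

$$\phi(\mathbf h,S)=\max_{\mathbf w\in S\cup\{0\}}\mathbf h^T\mathbf w .$$

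From now on $\mathbf h$ is a standard Gaussian vector in $\mathbb R^N$, and $x_+=\max(x,0)$. The next lemma describes the effect of one measurement.

**Lemma 1.** *Let $\mathbf a$ be an independent copy of $\mathbf h$. Set $U=\phi(\mathbf h,S)^2$ and $V=\phi(\mathbf h,S\cap\mathbf a^\perp)^2$. For every $s>0$,*

$$\mathbb E(V-s)_+\le\mathbb E(U-s)_+-\mathbb P(U>s). \tag{5}$$

*Proof.* We may assume that $S$ is nonempty. By compactness $V$ is upper semicontinuous in $(\mathbf h,\mathbf a)$, hence measurable. Put

$$\mathbf h_t=\mathbf h\cos t+\mathbf a\sin t,\qquad \mathbf a_t=\tfrac{d}{dt}\mathbf h_t=-\mathbf h\sin t+\mathbf a\cos t .$$

For each $t$, the pair $(\mathbf h_t,\mathbf a_t)$ has the same law as $(\mathbf h,\mathbf a)$. Let $U_t,V_t$ be the values of $U,V$ at this pair.

Let $K$ be the convex hull of the centered disk of radius $\sqrt s$ and the points

$$(\mathbf h^T\mathbf w,\ \mathbf a^T\mathbf w)=(\mathbf h_t^T\mathbf w)\,\mathbf u_t+(\mathbf a_t^T\mathbf w)\,\mathbf u_t',\qquad \mathbf w\in S.$$

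When $\mathbf w\perp\mathbf a_t$, this point is $(\mathbf h_t^T\mathbf w)\mathbf u_t$. Therefore

$$p(t)^2=\max(s,U_t),\qquad \rho(t)^2\ge\max(s,V_t).$$

Let $\mathbf w_t$ be the lexicographically first maximizer of $\mathbf h_t^T\mathbf w$ over $S$. It is a measurable function of $\mathbf h_t$ alone. If $U_t>s$, the nonnegative function $\tau\mapsto p(\tau)-\mathbf h_\tau^T\mathbf w_t$ vanishes at $\tau=t$, so $p'(t)=\mathbf a_t^T\mathbf w_t$ whenever the derivative exists. Thus (4) gives

$$\int_0^{2\pi}\max(s,V_t)\,dt\le\int_0^{2\pi}\Big(\max(s,U_t)-(\mathbf a_t^T\mathbf w_t)^2\,\mathbf 1_{\{U_t>s\}}\Big)dt .$$

Given $\mathbf h_t$, the variable $\mathbf a_t^T\mathbf w_t$ is standard normal, because $\|\mathbf w_t\|=1$. Take expectations, divide by $2\pi$, and subtract $s$. $\square$

**Theorem 2.** *(Escape through a mesh) Let $S$ be a compact subset of the unit sphere of $\mathbb R^N$, and let $A$ be an $M\times N$ matrix with i.i.d. $\mathcal N(0,1)$ entries. For $0<\lambda<\frac12$,*

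$$\mathbb P(S\cap\ker A\neq\emptyset)\le\frac{4}{3\lambda^2}\,(1-\lambda)^M\ \mathbb E\,e^{\lambda\phi(\mathbf h,S)^2}. \tag{6}$$

*Proof.* Let $g(x)=e^{\lambda x}-1-\lambda x$ and $Z(S)=\mathbb E_{\mathbf h}\,g(\phi(\mathbf h,S)^2)$. For $x\ge0$,

$$g(x)=\int_0^\infty(x-s)_+\,g''(s)\,ds,\qquad \int_0^xg''(s)\,ds=g'(x)\ge\lambda g(x).$$

Integrating (5) against the positive weight $g''(s)$ gives

$$\mathbb E\,Z(S\cap\mathbf a^\perp)=\mathbb E\,g(V)\le\mathbb E\,g(U)-\mathbb E\,g'(U)\le(1-\lambda)Z(S).$$

All terms are finite, since $V\le U\le\|\mathbf h\|^2$ and $\lambda<\frac12$. Applying this to each row of $A$ in turn, conditionally on the earlier rows, yields

$$\mathbb E\,Z(S\cap\ker A)\le(1-\lambda)^MZ(S).$$

If a set $T$ contains a unit vector $\mathbf w$, then $Z(T)\ge\frac{\lambda^2}{2}\mathbb E(\mathbf h^T\mathbf w)_+^4=\frac{3\lambda^2}{4}$. Markov's inequality and $g(x)\le e^{\lambda x}$ now give (6). $\square$

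## 4 Probabilistic analysis of the null-space conditions

By Theorem 1, the sets that $\ker A$ should miss are

$$S_s=\bigcup_{\kappa,\mathbf e}S(\kappa,\mathbf e),\qquad S_{sec}=\bigcup_{\mathbf e}S(\kappa,\mathbf e),\qquad S_w=S(\kappa,\mathbf e).$$

They are compact because the patterns form a compact set. In each case we bound $\phi^2$ by a sum of independent terms and apply the following lemma. Write $R_i=\|\mathbf H_i\|$ for the norms of the blocks of $\mathbf h$.

**Lemma 2.** *Suppose that $\phi(\mathbf h,S)^2\le\sum_{i=1}^nY_i$, where $Y_i$ is a function of $\mathbf H_i$ and $0\le Y_i\le C(1+R_i^2)$. Suppose also that $\frac1n\sum_i\mathbb EY_i\le D<\alpha d$, with $C>0$ and $D$ independent of $n$. Then $\ker A$ misses $S$ with overwhelming probability.*

*Proof.* For $x\ge0$ we have $e^x\le1+x+x^2e^x$. So for $0<\lambda\le1/(4C)$ we get $\mathbb Ee^{\lambda Y_i}\le\exp(\lambda\mathbb EY_i+C'\lambda^2)$, where $C'$ depends only on $C$ and $d$. By independence and $1-\lambda\le e^{-\lambda}$, the right side of (6) is at most

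$$\frac4{3\lambda^2}\exp\big(-n\lambda(\alpha d-D-C'\lambda)\big).$$

Choose $\lambda$ small and independent of $n$. $\square$

The sums come from the usual subdifferential bound [1, 3, 6]. For $\nu\ge0$ and $\mathbf w\in S(\kappa,\mathbf e)$, subtracting $\nu$ times the nonpositive sum in (3) gives

$$\mathbf h^T\mathbf w\le\sum_{i\in\kappa}(\mathbf H_i-\nu\mathbf e_i)^T\mathbf W_i+\sum_{i\notin\kappa}(R_i-\nu)_+\|\mathbf W_i\|.$$

By the Cauchy–Schwarz and triangle inequalities,

$$\phi(\mathbf h,S(\kappa,\mathbf e))^2\le\sum_{i\in\kappa}\|\mathbf H_i-\nu\mathbf e_i\|^2+\sum_{i\notin\kappa}(R_i-\nu)_+^2\le\sum_{i\in\kappa}(R_i+\nu)^2+\sum_{i\notin\kappa}(R_i-\nu)_+^2. \tag{7}$$

To express the means in the form used in [15], let $\gamma_{inc}(x,a)=\Gamma(a)^{-1}\int_0^xt^{a-1}e^{-t}dt$, and let $\gamma_{inc}^{-1}$ be its inverse in the first argument. Since $R_i^2/2$ has the gamma distribution with shape $d/2$, the quantile function of $R_i$ is

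$$q(u)=\sqrt{2\gamma_{inc}^{-1}(u,\tfrac d2)},\qquad q(1)=\infty,$$

and its tail moments are

$$I_j(u):=\int_u^1q(v)^j\,dv=\frac{2^{j/2}\,\Gamma(\frac{d+j}2)}{\Gamma(\frac d2)}\Big(1-\gamma_{inc}\big(\gamma_{inc}^{-1}(u,\tfrac d2),\tfrac{d+j}2\big)\Big),\qquad j=1,2. \tag{8}$$

In particular, $I_1(0)=\mathbb ER_i$ and $I_2(0)=d$.

### 4.1 Strong threshold

Here the bound must not depend on $\kappa$. Let $\Delta(r)=(r+\nu)^2-(r-\nu)_+^2$, which is nonnegative and nondecreasing for $r\ge0$, and let $b=\Delta(q(1-\beta))$. We use the standard bound on a sum of $k$ terms (cf. [12]):

$$\sum_{i\in\kappa}\Delta(R_i)\le kb+\sum_{i=1}^n(\Delta(R_i)-b)_+ .$$

Together with (7), it gives $\phi(\mathbf h,S_s)^2\le\sum_iY_i$ for

$$Y_i=(R_i-\nu)_+^2+(\Delta(R_i)-b)_++\beta b .$$

The last two terms have total mean $\int_{1-\beta}^1\Delta(q(v))\,dv$. Hence, if $\theta\in[\beta,1]$ and $\nu\ge q(1-\theta)$,

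$$\begin{aligned}
\mathbb EY_i&=\int_0^{1-\beta}(q(v)-\nu)_+^2\,dv+\int_{1-\beta}^1(q(v)+\nu)^2\,dv\\
&\le\int_{1-\theta}^{1-\beta}(q(v)-\nu)^2\,dv+\int_{1-\beta}^1(q(v)+\nu)^2\,dv\\
&=I_2(1-\theta)-2\nu\big(I_1(1-\theta)-2I_1(1-\beta)\big)+\theta\nu^2 .
\end{aligned} \tag{9}$$

**Theorem 3.** *(Strong threshold) Let $A$ be a $dm\times dn$ matrix whose null-space is uniformly distributed in the Grassmannian, with $d$, $\alpha=m/n$, and $\beta=k/n$ fixed. Fix $\theta\in[\beta,1]$ and put $L_s=I_1(1-\theta)-2I_1(1-\beta)$. Assume that $L_s/\theta\ge q(1-\theta)$. This holds in particular if, for some $0\le\epsilon<1$,*

$$(1-\epsilon)\frac{L_s}{\theta}-q\big((1+\epsilon)(1-\theta)\big)=0. \tag{10}$$

*If*

$$\alpha d>I_2(1-\theta)-\frac{L_s^2}{\theta}, \tag{11}$$

*then with overwhelming probability (2) recovers all $k$-block-sparse vectors.*

*Proof.* Equation (10) implies the assumption because $q$ is nonnegative and increasing. For $\nu=L_s/\theta$, the bound (9) equals the right side of (11). Apply Lemma 2 to $S_s$, and then Theorem 1. $\square$

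Written out using (8), conditions (10) and (11) are exactly (68) and (69) of [15].

### 4.2 Sectional threshold

Now $\kappa$ is fixed. The last expression in (7) does not involve $\mathbf e$, so it bounds $\phi(\mathbf h,S_{sec})^2$. Let $Y_i$ be its summands.

Take $\theta\in[\beta,1]$, $u=\frac{1-\theta}{1-\beta}$, and $\nu\ge q(u)$. For $i\notin\kappa$,

$$\mathbb E(R_i-\nu)_+^2\le\int_u^1(q(v)-\nu)^2\,dv=I_2(u)-2\nu I_1(u)+(1-u)\nu^2. \tag{12}$$

For $i\in\kappa$ we have $\mathbb EY_i=d+2\nu I_1(0)+\nu^2$. Since $\beta+(1-\beta)(1-u)=\theta$,

$$\frac1n\sum_i\mathbb EY_i\le(1-\beta)I_2(u)+\beta d-2\nu\big((1-\beta)I_1(u)-\beta I_1(0)\big)+\theta\nu^2. \tag{13}$$

**Theorem 4.** *(Sectional threshold) Let $A,d,\alpha,\beta$ be as in Theorem 3, and prescribe a set $\kappa$ of $k$ blocks. Fix $\theta\in[\beta,1]$ and put $u=\frac{1-\theta}{1-\beta}$ and $L_{sec}=(1-\beta)I_1(u)-\beta I_1(0)$. Assume that $L_{sec}/\theta\ge q(u)$. This holds in particular if, for some $0\le\epsilon<1$,*

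$$(1-\epsilon)\frac{L_{sec}}{\theta}-q\big((1+\epsilon)u\big)=0. \tag{14}$$

*If*

$$\alpha d>(1-\beta)I_2(u)+\beta d-\frac{L_{sec}^2}{\theta}, \tag{15}$$

*then with overwhelming probability (2) recovers all vectors supported on the blocks in $\kappa$.*

*Proof.* Take $\nu=L_{sec}/\theta$ in (13). Apply Lemma 2 to $S_{sec}$, and then Theorem 1. $\square$

Conditions (14) and (15) are (93) and (94) of [15].

### 4.3 Weak threshold

Now both $\kappa$ and $\mathbf e$ are fixed, and we let $Y_i$ be the summands of the middle expression in (7). For $i\in\kappa$ we have $\mathbb E\|\mathbf H_i-\nu\mathbf e_i\|^2=d+\nu^2$. With $\theta,u,\nu$ as in Section 4.2, inequality (12) gives

$$\frac1n\sum_i\mathbb EY_i\le(1-\beta)I_2(u)+\beta d-2\nu(1-\beta)I_1(u)+\theta\nu^2. \tag{16}$$

**Theorem 5.** *(Weak threshold) Let $A,d,\alpha,\beta$ be as in Theorem 3, and prescribe a pattern $(\kappa,\mathbf e)$. Fix $\theta\in[\beta,1]$ and put $u=\frac{1-\theta}{1-\beta}$ and $L_w=(1-\beta)I_1(u)$. Assume that $L_w/\theta\ge q(u)$. This holds in particular if, for some $0\le\epsilon<1$,*

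$$(1-\epsilon)\frac{L_w}{\theta}-q\big((1+\epsilon)u\big)=0. \tag{17}$$

*If*

$$\alpha d>(1-\beta)I_2(u)+\beta d-\frac{L_w^2}{\theta}, \tag{18}$$

*then with overwhelming probability (2) recovers all vectors with pattern $(\kappa,\mathbf e)$.*

*Proof.* Take $\nu=L_w/\theta$ in (16). Apply Lemma 2 to $S_w$, and then Theorem 1. $\square$

Conditions (17) and (18) are (116) and (117) of [15].

## 5 $d\to\infty$

The limiting thresholds of [15, Corollaries 3–5] follow from the choice $\theta=1$.

**Corollary 1.** *If $\beta<\frac12$ and $\alpha>4\beta(1-\beta)$, then strong and sectional recovery hold with overwhelming probability for every sufficiently large fixed $d$. If $\alpha>\beta(2-\beta)$, the same is true of weak recovery.*

*Proof.* At $\theta=1$, the hypotheses of each theorem reduce to $L\ge0$ and $\alpha>1-L^2/d$, where $L$ is $L_s$, $L_{sec}$, or $L_w$. We have $\mathbb E(R_i-\sqrt d)^2\le\mathbb E(R_i^2-d)^2/d=2$, so $|I_1(u)-(1-u)\sqrt d|\le\sqrt2$ for all $u$. Thus $L_s/\sqrt d$ and $L_{sec}/\sqrt d$ tend to $1-2\beta$, and $L_w/\sqrt d$ tends to $1-\beta$. $\square$

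## 6 Discussion

The proof uses the area formula (4), rotation invariance of the Gaussian distribution, and the Cauchy–Schwarz and Markov inequalities. Compared with the route through [3, 7, 18], the planar argument replaces both the min-max comparison and Gaussian concentration. Compared with [1, 10], it needs no intrinsic volumes and no convexity. The sorting, the solution of the dual program, and the limit theorems for order statistics in [15] are also unnecessary, because $\nu$ and $b$ are fixed in advance.

The argument also shows where the constant comes from. The term $(p')^2$ in (4) becomes the square of a standard normal variable, so each measurement is worth one unit of $\phi^2$. For the unit sphere of a subspace, one measurement multiplies $\mathbb Ee^{\lambda\phi^2}$ by exactly $\sqrt{1-2\lambda}$. The factor $1-\lambda$ in (6) agrees with this to first order, which is all that Lemma 2 uses.

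Gordon's method also bounds $\min_{\mathbf w\in S}\|A\mathbf w\|$ from below, which is useful for noisy measurements. Theorem 2 gives no such bound, and the theorems of [15] do not require one. Like those theorems, ours are sufficient conditions for recovery. The matching converse for the weak threshold is in [16].
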